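\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{A short proof that $4\ell$-connected graphs are $\ell$-knitted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{$\ell$-knitted} if, however $\ell$ of its vertices are chosen and divided into groups, the groups can be placed in pairwise disjoint connected subgraphs. Kawarabayashi and Yu proved that $8\ell$-connected graphs are $\ell$-knitted, and deduced that a minimal $k$-chromatic counterexample to Hadwiger's Conjecture is $\lceil k/8\rceil$-connected. We give a short proof of both results, with $4$ in place of $8$. The proof is a single induction in which a shortest path is contracted one edge at a time. The only result it quotes is Menger's Theorem.
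\end{abstract}

\maketitle

\section{Introduction}

Hadwiger conjectured that a graph of chromatic number $k$ must have $K_k$ as a minor. This is true for $k\le 6$, the last two cases having been reduced to the Four Color Theorem by Wagner~\cite{W37} and by Robertson, Seymour and Thomas~\cite{RST93}. A recent preprint~\cite{O26} constructs counterexamples with $k$ large.

A minor-minimal $k$-chromatic counterexample is non-complete and \emph{$k$-contraction-critical}: its chromatic number is $k$, while all its proper minors are $(k-1)$-colorable. Mader~\cite{M68} showed that such graphs are $7$-connected when $k\ge 7$; see~\cite{LLRY25} for later results with small $k$. The first bound linear in $k$, namely $\lceil 2k/27\rceil$, is due to Kawarabayashi~\cite{K07}. The bounds $\lceil k/9\rceil$ and $\lceil k/8\rceil$ were stated in~\cite{KY13} and~\cite{LRY19}. Kawarabayashi and Yu recently repaired a gap in~\cite{KY13} and supplied a proof of the latter bound.\footnote{We also recall an announcement of the bound $\lceil k/6\rceil$ by Chen, Hu and Song, but have not seen its proof.}

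\begin{theorem}[Kawarabayashi and Yu~\cite{KY26}]\label{thm:KY}
A minor-minimal $k$-chromatic counterexample to Hadwiger's Conjecture is $\lceil k/8\rceil$-connected.
\end{theorem}

These linear bounds rest on linkage theorems. A graph is \emph{$r$-linked} if any $r$ disjoint pairs of vertices can be joined by $r$ disjoint paths. Bollob\'as and Thomason~\cite{BT96} proved that connectivity $22r$ forces this. Thomas and Wollan~\cite{TW05} proved that connectivity $2r$ and average degree $10r$ suffice. The following version, in which pairs are replaced by arbitrary groups, comes from~\cite{BT96,KY13}. All graphs are finite and simple.

\begin{definition}
Let $S\subseteq V(G)$; we call its vertices \emph{terminals}. A \emph{knit} for a partition $S_1,\dots,S_t$ of $S$ into non-empty parts is a family of pairwise disjoint connected subgraphs $C_1,\dots,C_t$ of $G$ with $S_i\subseteq V(C_i)$. The pair $(G,S)$ is \emph{knitted} if each such partition has a knit. The graph $G$ is \emph{$\ell$-knitted} if this holds whenever $|S|=\ell$.
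\end{definition}

For $Y\subseteq V(G)$, let $N(Y)$ be the set of vertices outside $Y$ with a neighbor in $Y$, and let $N[Y]=Y\cup N(Y)$. We write $d(v,Y)$ for the number of neighbors of $v$ in $Y$. A subscript indicates the graph when necessary.

\begin{definition}
The pair $(G,S)$ is \emph{well-connected} if $S\ne V(G)$ and $|N(Y)|\ge |S|$ for every non-empty $Y\subseteq V(G)\setminus S$.
\end{definition}

In the language of~\cite{KY26}, this says that $(G,S)$ has no separation of order less than $|S|$. (There, the case $S=V(G)$ and the separations $(A,B)$ with $B\subseteq A$ are tacitly excluded.) Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $(G,S)$ be well-connected, with $|S|=\ell$. If every vertex outside $S$ has degree at least $4\ell$, then $(G,S)$ is knitted. In particular, every $4\ell$-connected graph is $\ell$-knitted.
\end{theorem}

The main structural theorem of Kawarabayashi and Yu~\cite[Theorem~2]{KY26} reaches the same conclusion from degree at least $k-1$, where $\ell<k/8$. Since then $k-1\ge 8\ell$, it follows from Theorem~\ref{thm:main}. Their coloring argument, which we repeat for completeness, now gives a stronger form of Theorem~\ref{thm:KY}.

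\begin{theorem}\label{thm:hadwiger}
Every non-complete $k$-contraction-critical graph is $\lceil k/4\rceil$-connected. In particular, so is every minor-minimal $k$-chromatic counterexample to Hadwiger's Conjecture.
\end{theorem}

\begin{proof}
Such a graph $G$ is connected and has minimum degree at least $k-1$. Suppose that a minimum cutset $S$ has size $\ell<k/4$, so that $k-1\ge 4\ell$. Split $V(G)\setminus S$ into non-empty sets $A_1,A_2$ with no edge between them, and put $G_j=G[A_j\cup S]$. For non-empty $Y\subseteq A_j$, the set $N(Y)$ separates $Y$ from $A_{3-j}$, so $|N(Y)|\ge\ell$. By Theorem~\ref{thm:main}, both $(G_1,S)$ and $(G_2,S)$ are knitted.

Partition $S$ into as few independent sets $S_1,\dots,S_t$ as possible. Then any two parts are joined by an edge. Take a knit for this partition in $G_2$, contract each of its members to a vertex, and delete the unused vertices of $A_2$. The result is a proper minor of $G$, and so has a $(k-1)$-coloring. This yields a $(k-1)$-coloring of $G_1$ in which each $S_i$ is monochromatic and different parts have different colors. By symmetry, $G_2$ has such a coloring too. After a permutation of colors the two agree on $S$, so $G$ is $(k-1)$-colorable, a contradiction.
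\end{proof}

The proofs in~\cite{BT96,TW05,KY26} find a dense minor or subgraph and make the connections there. In~\cite{KY26} one passes to a minimal massed pair, excludes rigid separations, and extracts a dense neighborhood. A knitted subgraph is then found in that neighborhood using a theorem on forests and the degree condition of Liu, Rolek and Yu~\cite{LRY19}. Postle and Wood~\cite[Section~4]{PW26} adapt the same method to partitions with small parts.

Our proof of Theorem~\ref{thm:main} needs none of these steps. It does use two familiar ideas. The first is that when contracting an edge destroys the connectivity hypothesis, the terminals can be moved to a cut containing that edge. This goes back to Robertson and Seymour~\cite{RS95} and also appears in~\cite{BT96,TW05}. The second is that a vertex has at most three neighbors on a shortest path. What we add is a weighted degree condition that lets these two ideas carry the whole induction.

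Section~\ref{sec:move} records the consequence of Menger's Theorem that we need, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:massed}, which is not needed for the results above, recovers the edge-density theorem of~\cite{KY26} as a consequence.

\section{A lemma on moving the terminals}\label{sec:move}

Menger's Theorem states that, for vertex sets $A$ and $B$, either there are $n$ disjoint $A$--$B$ paths or some set of fewer than $n$ vertices meets all $A$--$B$ paths. A path may consist of a single vertex.

\begin{lemma}\label{lem:move}
Let $Y\subseteq V(G)\setminus S$ satisfy $|N(Y)|=|S|$, and suppose that $|N(Y')|\ge |S|$ whenever $Y\subseteq Y'\subseteq V(G)\setminus S$. If $(G[N[Y]],N(Y))$ is knitted, then so is $(G,S)$.
\end{lemma}

\begin{proof}
Suppose that $Z\subseteq V(G)\setminus Y$ meets all $S$--$N(Y)$ paths in $G-Y$. Let $Y'$ be the set of vertices reachable from $Y$ in $G-Z$. A path from $S$ to $Y$ meets $N(Y)$ before it enters $Y$, so $Y'$ is disjoint from $S$. Since $N(Y')\subseteq Z$, we get $|Z|\ge |S|$.

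Hence $G-Y$ contains $|S|$ disjoint $S$--$N(Y)$ paths, each meeting $N[Y]$ only in its last vertex. Given a partition of $S$, carry it along these paths to a partition of $N(Y)$, take a knit in $G[N[Y]]$, and add the paths.
\end{proof}

\section{Large degrees force a knit}\label{sec:proof}

The plan is to move one terminal $x$ towards another by contracting the edges of a shortest path. This costs any non-terminal at most two neighbors, and costs it nothing unless it ends up adjacent to $x$. The loss is therefore repaid if we count an edge to $x$ once before the move and three times after it. Should a cut block the move, that cut contains a vertex which was not a terminal. Its edges have so far been counted only once, so it can be the next to move. This leads to the following statement, which contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:weighted}
Let $(G,S)$ be well-connected, with $|S|=\ell$, and let $x\in S$. If
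\begin{equation}\label{eq:weight}
d(v)+2d(v,S-x)\ge 4\ell\qquad\text{for all } v\in V(G)\setminus S,
\end{equation}
then $(G,S)$ is knitted.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$, for all $\ell$ simultaneously. There is nothing to prove if $\ell=1$. Let $\ell\ge 2$, and fix a partition of $S$.

Suppose first that $\{x\}$ is a part. The pair $(G-x,S-x)$ is well-connected. With any other terminal in the role of $x$, the left side of~\eqref{eq:weight} drops by at most $1+2$, and the right side drops by $4$. So this pair is knitted by induction, and we add the one-vertex subgraph $x$ to a knit for the other parts.

We may thus assume that the part containing $x$ contains another vertex $y$. Every component of $G-S$ has neighborhood $S$, so $G-(S\setminus\{x,y\})$ contains a path from $x$ to $y$. Let $P=v_0v_1\dots v_m$ be a shortest one, where $v_0=x$ and $v_m=y$. If $v\notin S$, then any two neighbors of $v$ on $P$ are at distance at most two along $P$. Hence
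\begin{equation}\label{eq:three}
d(v,V(P))\le 3\qquad\text{for all } v\in V(G)\setminus S.
\end{equation}
A vertex outside $S$ thus has at most $\ell+1$ neighbors in $S\cup V(P)$, whereas its degree is at least $4\ell-2(\ell-1)>\ell+1$. So $S\cup V(P)\ne V(G)$.

For $0\le i\le m$, let $G_i$ be obtained from $G$ by contracting $v_0\dots v_i$ to a single vertex, still called $x$. By~\eqref{eq:three}, each $v\in V(G_i)\setminus S$ has $d_{G_i}(v)\ge d_G(v)-2$, and its degree is unchanged unless it is adjacent to $x$ in $G_i$. Consequently, for $i<m$ and $v\in V(G_i)\setminus S$,
\begin{equation}\label{eq:repaid}
d_{G_i}(v)+2d_{G_i}(v,S)\ \ge\ d_G(v)+2d_G(v,S-x)\ \ge\ 4\ell.
\end{equation}

\smallskip
\noindent\textbf{Case 1: $(G_{m-1},S)$ is well-connected.}
Contracting the last edge $xy$ lowers each $|N(Y)|$ by at most one, so $(G_m,S-y)$ is well-connected. In passing from $(G,S)$ to $(G_m,S-y)$, each of the two terms on the left of~\eqref{eq:weight} drops by at most $2$, and the right side drops by $4$. By induction, $(G_m,S-y)$ is knitted. Take a knit for our partition with $y$ removed, and expand $x$ back into $P$. This gives the required knit in $G$.

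\smallskip
\noindent\textbf{Case 2: $(G_{m-1},S)$ is not well-connected.}
Since $G_0=G$, there is an $i<m-1$ such that $(G_i,S)$ is well-connected and $(G_{i+1},S)$ is not. Put $x'=v_{i+1}$, and note that $x'\notin S$. Some non-empty $Y\subseteq V(G_{i+1})\setminus S$ satisfies
\[
|N_{G_{i+1}}(Y)|<\ell\le |N_{G_i}(Y)|.
\]
As $G_{i+1}$ arises from $G_i$ by contracting $xx'$, the set $S'=N_{G_i}(Y)$ has exactly $\ell$ vertices and contains both $x$ and $x'$.

We apply induction to $H=G_i[Y\cup S']$, with terminal set $S'$ and with $x'$ in the role of $x$. Since $|S'|=|S|$ and $x'\in S'\setminus S$, some vertex of $S$ is missing from $H$, so $H$ is smaller than $G$. Vertices of $Y$ have the same neighbors in $H$ as in $G_i$, so $(H,S')$ is well-connected. Finally, for $v\in Y$ we have $N_{G_i}(v)\cap S\subseteq S'-x'$, and so~\eqref{eq:repaid} gives
\[
d_H(v)+2d_H(v,S'-x')\ \ge\ d_{G_i}(v)+2d_{G_i}(v,S)\ \ge\ 4\ell.
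\]
Thus $(H,S')$ is knitted. By Lemma~\ref{lem:move}, so is $(G_i,S)$. Expanding $x$ back into $v_0\dots v_i$ gives the required knit in $G$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:hadwiger}.

\begin{remark}
If only partitions into exactly $t$ parts are considered, the same induction works with $4\ell-t$ in place of $4\ell$. Indeed, deleting a singleton part lowers this threshold by $3$, Case~1 lowers it by $4$, and Case~2 and Lemma~\ref{lem:move} preserve both $\ell$ and $t$. The estimate after~\eqref{eq:three} still holds, since $4\ell-t-2(\ell-1)\ge\ell+2$. Taking $\ell=2r$ and $t=r$ shows that every $2r$-connected graph of minimum degree at least $7r$ is $r$-linked.
\end{remark}

\section{Massed pairs are knitted}\label{sec:massed}

Kawarabayashi and Yu derive their degree theorem from a theorem on edge density. Here we go in the opposite direction. Write $\rho(Y)$ for the number of edges that meet $Y$. The next definition is due to Thomas and Wollan~\cite{TW05}.

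\begin{definition}
The pair $(G,S)$ is \emph{$\lambda$-massed} if
\begin{enumerate}
\item[(i)] $\rho(V(G)\setminus S)>\lambda|V(G)\setminus S|$, and
\item[(ii)] $\rho(Y)\le\lambda|Y|$ for every $Y\subseteq V(G)\setminus S$ with $|N(Y)|<|S|$.
\end{enumerate}
\end{definition}

Condition (i) is printed with a weak inequality in~\cite{KY26}, but the density theorem needs it to be strict. For example, let $G$ be $K_{16}$ together with an isolated vertex, and let $S$ consist of the isolated vertex and one other. For $\lambda=8=4|S|$, condition (ii) holds and the two sides of (i) are equal, yet $(G,S)$ is not knitted.

We first show that large degrees are needed only on part of the graph. Pairs with $S=\emptyset$ are regarded as knitted.

\begin{lemma}\label{lem:core}
Let $W\subseteq V(G)\setminus S$ be non-empty, with $d(w,W\cup S)\ge 4|S|$ for all $w\in W$. If $|N(Y)|\ge|S|$ for every $Y\subseteq V(G)\setminus S$ that meets $W$, then $(G,S)$ is knitted.
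\end{lemma}

\begin{proof}
We use induction on $|V(G)\setminus S|$. By Theorem~\ref{thm:main} we may assume that there is a vertex $z\notin W\cup S$. If the hypotheses hold in $G-z$, we are done. Otherwise some $Y\subseteq V(G-z)\setminus S$ meets $W$ and has $|N_G(Y)|=|S|$. For $w\in W\cap Y$, every neighbor of $w$ in $W\cup S$ lies in $(W\cap Y)\cup N(Y)$. So $(G[N[Y]],N(Y))$ satisfies the hypotheses with $W\cap Y$ in place of $W$, and is knitted by induction. Now apply Lemma~\ref{lem:move}.
\end{proof}

The remaining step is the rigid-separation argument of~\cite{TW05}, which is also used in~\cite{KY26}.

\begin{theorem}\label{thm:massed}
If $(G,S)$ is $\lambda$-massed and $\lambda\ge 4|S|$, then $(G,S)$ is knitted.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. Call a non-empty set $X\subseteq V(G)\setminus S$ \emph{rigid} if $|N(X)|<|S|$ and $(G[N[X]],N(X))$ is knitted.

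Repeatedly delete non-terminals whose current degree is at most $\lambda$. By (i), a non-empty set $W$ of non-terminals survives, each with more than $\lambda$ neighbors in $W\cup S$. In the original graph $G$, choose $U\subseteq V(G)\setminus S$ meeting $W$ with $|N(U)|$ minimum. If $|N(U)|\ge|S|$, then Lemma~\ref{lem:core} finishes the proof. Otherwise that lemma, applied to $(G[N[U]],N(U))$ and $W\cap U$, shows that $U$ is rigid.

We may therefore choose a maximal rigid set $X$. Put $T=N(X)$, and obtain $G'$ from $G-X$ by making $T$ a clique. Then:
\begin{itemize}
\item[$(*)$] Disjoint vertex sets that are connected in $G'$ can be enlarged, using only vertices of $X$, to disjoint sets that are connected in $G$.
\end{itemize}
To see this, partition $T$ into its non-empty intersections with the given sets and singletons for the remaining vertices, and use a knit in $G[X\cup T]$.

By (ii) we have $\rho_G(X)\le\lambda|X|$, so $(G',S)$ satisfies (i). Hence we can choose $Y\subseteq V(G')\setminus S$ with $\rho_{G'}(Y)>\lambda|Y|$ and, subject to this, with $S'=N_{G'}(Y)$ of minimum size. If $|S'|\ge|S|$, then $(G',S)$ is $\lambda$-massed. It is knitted by induction, and $(G,S)$ is knitted by $(*)$.

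Suppose instead that $|S'|<|S|$. By the choice of $Y$, the pair $(G'[Y\cup S'],S')$ is $\lambda$-massed, and so it is knitted by induction. The set $Y$ meets $T$, since otherwise it would have the same incident edges in $G$ as in $G'$ and would violate (ii). As $T$ is a clique of $G'$, it follows that $N_G(X\cup Y)=S'$. By $(*)$, the set $X\cup Y$ is rigid, contrary to the maximality of $X$.
\end{proof}

\end{document}
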